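\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Constructions of small covers in all dimensions]
{Combinatorial constructions of small covers and quasitoric manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nishimura constructed all $3$-dimensional small covers from four basic ones by connected sums and surgeries. We prove a theorem of this kind in every dimension, both for small covers and for quasitoric manifolds. For each $n$, finitely many generalized Bott manifolds generate all these manifolds over simple $n$-polytopes under connected sums and surgeries. Each surgery merges two facets of the same color which have at most $2n-2$ common neighbors, and every intermediate orbit space is a simple convex polytope. We also show that the surgery along a single edge is not enough for $n\ge4$, and that the bound $2n-2$ is best possible for linear models of dimension $n\ge6$.
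\end{abstract}

\maketitle

\section{Introduction}

Davis and Januszkiewicz \cite{DJ} associated two families of closed manifolds with simple convex polytopes. Let $R$ be $\Z_2=\Z/2\Z$ or $\Z$, and let $P$ be a simple convex $n$-polytope. A {\it coloring} of $P$ is a function $\lambda$ from the set of facets to $R^n$ with the following property.

\medskip
$(\star)$ The colors of the $n$ facets at any vertex form a basis of $R^n$.
\medskip

\noindent
The pair $(P,\lambda)$ determines an $n$-dimensional {\it small cover} if $R=\Z_2$, and a $2n$-dimensional {\it quasitoric manifold} if $R=\Z$. A small cover with only $n$ colors is a {\it linear model}. The standard torus $T^n$ is an example.

Our subject is the construction of these manifolds from a few basic ones. Orlik and Raymond \cite{OR} decomposed the $4$-dimensional quasitoric manifolds into connected sums. Izmestiev \cite{I} constructed the $3$-dimensional linear models by means of a connected sum $\sharp$, a surgery $\natural$ and its inverse $\natural^{-1}$. After further work of L\"u and Yu \cite{LY} and Kuroki \cite{K}, Nishimura obtained the following theorem (\cite[Theorem 1.4]{N}).

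\begin{theorem}[Nishimura]\label{ThN}
The operations $\sharp$ and $\natural$ generate all $3$-dimensional small covers from four of them: $T^3$, $\R P^3$, and two actions on $S^1\times\R P^2$.
\end{theorem}

The proof depends on Steinitz's theorem and on the existence of a facet with at most five edges, so it is confined to dimension three. L\"u, Wang and Yu posed the general question, singling out small covers and quasitoric manifolds (cf.\ \cite[Section 2]{LWY}).

\begin{problem}\label{Prob}
Find generators and operations which produce all partial quotients of the real and complex moment-angle manifolds over simple polytopes.
\end{problem}

We know of two results in this direction which cover small covers of every dimension. L\"u and Tan \cite{LT} showed that generalized real Bott manifolds generate the equivariant bordism groups of $2$-torus manifolds. Izmestiev, Klee and Novik \cite{IKN} connected any two $n$-colored combinatorial $(n-1)$-spheres by local moves called cross-flips. The first result concerns only bordism classes. The second concerns only linear models, and its intermediate spheres are not shown to be polytopal.

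The surgery in Theorem \ref{ThN} merges two facets of the same color which are joined by one edge. We allow the two facets to be joined by several edges, provided that these form a ball in the dual complex (Definition \ref{DefS}). The {\it size} of the surgery is the number of facets which meet both of the merged facets. The surgery along one edge has the least possible size $n-1$, and we call it {\it ordinary}. There are finitely many combinatorial types of surgeries of each size. As in \cite{N}, a surgery is permitted only when its result is a simple convex polytope. Our main theorem answers Problem \ref{Prob} for small covers and quasitoric manifolds.

\begin{theorem}\label{Main}
Let $n\ge2$. Every $n$-dimensional small cover, and every $2n$-dimensional quasitoric manifold, can be constructed from a finite list depending only on $n$ by connected sums and surgeries of size at most $2n-2$. The list consists of generalized real, respectively complex, Bott manifolds over products of intervals and triangles.
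\end{theorem}

The list is given in Definition \ref{DefT}. Inverse operations are not used. For small covers we can also control the number of steps and the colors.

\begin{theorem}\label{Count}
Let $M$ be a small cover over an $n$-polytope with $N$ vertices, where $n\ge2$. There are generalized real Bott manifolds $B_1,\dots,B_N$ and small covers $M_1=B_1,M_2,\dots,M_N=M$ such that $M_j$ is obtained from $M_{j-1}\sharp B_j$ by at most $n$ surgeries of size at most $2n-2$. All colors which occur in this construction are colors of $M$.
\end{theorem}

This gives the counterpart of \cite[Corollary 1.5]{N} in all dimensions.

\begin{corollary}\label{Cor}
Let $n\ge2$. Connected sums and surgeries of size at most $2n-2$ generate\\
(1) all $n$-dimensional linear models from $T^n$;\\
(2) all $n$-dimensional orientable small covers from the finitely many orientable generalized real Bott manifolds of dimension $n$.
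\end{corollary}

For $3$-dimensional small covers Theorem \ref{ThN} is more economical than Theorem \ref{Main}, since it needs only ordinary surgeries. The next theorem shows that this economy is impossible in every other case with $n\ge3$.

\begin{theorem}\label{Sharp}
(1) No finite list generates all $n$-dimensional small covers with $n\ge4$, or all $2n$-dimensional quasitoric manifolds with $n\ge3$, under connected sums, ordinary surgeries and their inverse surgeries.\\
(2) For $n\ge6$, no finite list of linear models generates all $n$-dimensional linear models under connected sums and surgeries of size at most $2n-3$. Thus the bound in Corollary \ref{Cor} (1) is best possible.
\end{theorem}

The paper is arranged as follows. Section 2 fixes the notation and describes the basic manifolds. In section 3 we define the operations and factor a class of local moves into them. In section 4 we prove Theorems \ref{Main} and \ref{Count} by sweeping an $(n+1)$-dimensional polyhedron with a hyperplane. Section 5 contains the proof of Theorem \ref{Sharp}. In section 6 we treat the remaining manifolds of Problem \ref{Prob}, for which one generator is enough.

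Several ingredients have precedents. Obtaining flips from a moving hyperplane is classical (see \cite{Mc}). Our local moves extend the basic cross-flips of \cite{IKN} and \cite{JV}. Polytopes with some uncolored facets were used by Sarkar \cite{S} to construct cobordisms. For $R=\Z_2$ the inductive step of Proposition \ref{Res} is a combinatorial form of the Conner--Floyd bordism between an involution and projective bundles over its fixed set \cite{CF}. For $R=\Z$ we rely on a connectivity theorem of Church and Putman \cite{CP}.

\section{Basics of small covers and quasitoric manifolds}

Put $(G,d)=(\Z_2,1)$ if $R=\Z_2$, and $(G,d)=(S^1,2)$ if $R=\Z$. Colors are considered up to sign. Each color determines a subgroup of $G^n$ isomorphic to $G$. The manifold $M(P,\lambda)$ is obtained from $P\times G^n$ by dividing the fiber over each point by the subgroups of the facets through that point. Two colored polytopes are {\it equivalent} if they differ by a combinatorial isomorphism and an automorphism of $R^n$. Equivalence classes correspond to weakly equivariant homeomorphism classes of manifolds (cf.\ \cite[Proposition 1.8]{DJ}). We therefore work with colored polytopes throughout.

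The {\it nerve} of a simple polyhedron is the simplicial complex whose simplices are the sets of facets with a common point. The nerve $K_P$ of a simple $n$-polytope $P$ is a PL $(n-1)$-sphere. A complex is {\it polytopal} if it is isomorphic to some $K_P$. A {\it colored sphere} is the nerve of a colored polytope, so it is polytopal by definition. We use two standard facts. A stellar subdivision of a polytopal sphere is polytopal, since it corresponds to truncating a face. A subcomplex of a sphere which is a sphere of the same dimension is the whole sphere.

A finite set $\gamma$ also denotes the simplex which it spans, and $\partial\gamma$ is the boundary of that simplex. We write $\gamma-x$ for $\gamma\setminus\{x\}$, and $*$ for the join. Maximal simplices are called {\it chambers}. For pure complexes $K$ and $L$ of the same dimension, $K+L$ is the complex generated by the chambers which belong to exactly one of them.

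The nerve of a product of simplices is a join
\begin{equation}\label{join}
B=\partial\gamma_1*\cdots*\partial\gamma_k,\qquad |\gamma_i|\ge2 .
\end{equation}
A {\it marking} of $B$ is an ordering of the factors together with a choice of a vertex $u_i\in\gamma_i$ for each $i$. We then put $\sigma_i=\gamma_i-u_i$ and $\sigma=\sigma_1\cup\cdots\cup\sigma_k$. The set $\sigma$ is a chamber. For $n=0$ we allow $k=0$ and $B=\{\emptyset\}$.

\begin{definition}\label{DefT}
A colored marked join $B$ is a {\it tower} if the signs of the colors can be chosen so that, for all $i$,
$$t_i:=\sum_{v\in\gamma_i}\lambda(v)\ \in\ V_{i-1}:=\langle\lambda(v)\mid v\in\gamma_1\cup\cdots\cup\gamma_{i-1}\rangle .$$
In this case $\lambda(\sigma_1\cup\cdots\cup\sigma_{i})$ is a basis of $V_i$. Let $\|t_i\|$ be the sum of the absolute values of the coordinates of $t_i$ in the basis $\lambda(\sigma)$, where elements of $\Z_2$ are read as $0$ and $1$. The tower is {\it basic} if $|\gamma_i|\le3$ and $\|t_i\|\le1$ for all $i$.
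\end{definition}

The manifolds of towers are the generalized real or complex Bott manifolds (see \cite{CMS}). A tower is determined up to equivalence by the numbers $|\gamma_i|$ and the coordinates of the $t_i$. Hence there are finitely many basic towers for each $n$. They form the list in Theorem \ref{Main}.

\begin{example}\label{ExT}
Suppose that a colored join \eqref{join} has only $n$ colors. If some $|\gamma_i|\ge3$, then $\sigma\cup\{u_i\}$ consists of $n+1$ pairwise adjacent vertices, which is impossible. So $B$ is the nerve of the cube and opposite facets have the same color. The manifold is $T^n$.
\end{example}

\section{Operations on small covers and quasitoric manifolds}

In this section $n\ge2$.

\begin{definition}[the connected sum $\sharp$]
Let $K_1$ and $K_2$ be colored spheres. Identify a chamber of $K_1$ with a chamber of $K_2$, after applying an automorphism of $R^n$ to $K_2$ so that the colors match. The {\it connected sum} $K_1\sharp K_2$ is $K_1+K_2$. It corresponds to the equivariant connected sum at fixed points (cf.\ \cite[1.11]{DJ}).
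\end{definition}

\begin{definition}[the surgery $\natural$]\label{DefS}
Let $c\ne c'$ be vertices of a colored sphere $K$ with the same color. Suppose that
$$\Gamma=\lk_K(c)\cap\lk_K(c')$$
is a PL $(n-2)$-ball. Delete the chambers of $\{c,c'\}*\Gamma$, where $\{c,c'\}$ is regarded as a $0$-sphere, and identify $c'$ with $c$. Let $K'$ be the complex generated by the remaining chambers. If $K'$ is polytopal, we say that it is obtained from $K$ by a {\it surgery} with {\it bridge} $\Gamma$. The {\it size} of the surgery is the number of vertices of $\Gamma$. The surgery is {\it ordinary} if $\Gamma$ is a simplex.
\end{definition}

For $n=3$ the ordinary surgery is the operation $\natural$ of \cite{N}, with the same rule on when it is allowed. A class of colored spheres is {\it constructed} from a list if each member is obtained from spheres equivalent to those on the list by finitely many of the stated operations.

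For $\tau\in\Gamma$, the complex $\{c,c'\}*\lk_\Gamma(\tau)$ is the whole of $\lk_K(\tau)$ exactly when $\tau$ is an interior simplex of $\Gamma$. Therefore
\begin{equation}\label{bridge}
\partial\Gamma\subset K',\quad\text{and no interior simplex of $\Gamma$ belongs to $K'$.}
\end{equation}

\begin{remark}
The surgery has the following topological meaning. The faces of $P$ dual to the interior simplices of $\Gamma$ are prisms joining the facets $c$ and $c'$. Their union has a product neighborhood $[0,1]\times T$. The preimage of this neighborhood in $M(P,\lambda)$ is $S^d\times_G A$. Here $A$ is the preimage of $\{\frac12\}\times T$, and $G$ acts freely on $A$ as the subgroup of the color $\lambda(c)$. The surgery replaces
$$S^d\times_G A\qquad\text{by}\qquad D^{d+1}\times_G\partial A .$$
In the ordinary case $A=G\times D^{d(n-1)}$, and this is the usual surgery along $S^d$.
\end{remark}

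Now let $B$ be a marked join \eqref{join}, and put $\Lambda=\sigma\cup\{u_1\}$. For $x\in\Lambda\cap\gamma_j$ we define the {\it block}
$$D_x=\partial\gamma_1*\cdots*\partial\gamma_{j-1}*(\gamma_j-x)*\sigma_{j+1}*\cdots*\sigma_k .$$
In particular $D_{u_1}=\sigma$. For $X\subset\Lambda$ put $D_X=\bigcup_{x\in X}D_x$.

\begin{lemma}\label{Blocks}
The sphere $B$ is obtained from $\partial\Lambda$ by successive stellar subdivisions at $\gamma_1,\dots,\gamma_{k-1}$, with new vertices $u_2,\dots,u_k$. The block $D_x$ is the subdivision of the chamber $\Lambda-x$. Hence every chamber of $B$ lies in exactly one block, and $D_X$ is a PL ball if $\emptyset\ne X\subsetneq\Lambda$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\tau$ be disjoint and nonempty. Subdividing $\partial(\gamma\cup\tau)$ at $\gamma$ with new vertex $u$ gives $\partial\gamma*\partial(\tau\cup\{u\})$. The chamber omitting $x\in\gamma$ is unchanged, and the chamber omitting $x\in\tau$ becomes $\partial\gamma*(\tau\cup\{u\}-x)$. Apply this $k-1$ times.
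\end{proof}

\begin{definition}[the move with $B$]
Let $K$ be a colored sphere and $B$ a colored marked join, whose colors agree on their common vertices. Suppose that $K\cap B=D_X$ for some $\emptyset\ne X\subsetneq\Lambda$, and that $K+B$ is polytopal. Then we say that $K+B$ is obtained from $K$ by a {\it move with $B$}.
\end{definition}

The next lemma factors a move into our two operations without leaving the class of convex polytopes.

\begin{lemma}\label{Key}
If $K+B$ is obtained from $K$ by a move with $B$, then it is obtained from a connected sum $K\sharp B$ by at most $n$ surgeries. Each bridge lies in the link of a vertex of $B$, and so has at most $2n-2$ vertices.
\end{lemma}

\begin{proof}
Put $D=D_X$. For a set $U$ of vertices of $D$, let $B^U$ be the copy of $B$ in which each vertex $v\notin U$ is replaced by a new vertex $\bar v$ of the same color. Put $K^U=K+B^U$. Let $c$ be a vertex of $D$ outside $U$. The links of $c$ and $\bar c$ in $K^U$ are their links in $K$ and $B^U$. Since $K\cap B=D$, these links intersect in
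$$\Gamma(U,c)=\{\tau\subset U\mid \tau\cup\{c\}\in D\}.$$
Suppose that this is a PL $(n-2)$-ball and that $K^U$ and $K^{U\cup\{c\}}$ are polytopal. Then the definitions show that the surgery on $c$ and $\bar c$ turns $K^U$ into $K^{U\cup\{c\}}$. We shall enlarge $U$ one vertex at a time.

Let $j$ be the largest index with $X\cap\gamma_j\ne\emptyset$, and fix $x\in X\cap\gamma_j$. For $0\le i\le j-1$ put
$$\rho_i=\sigma_{i+1}\cup\cdots\cup\sigma_{j-1}\cup(\gamma_j-x)\cup\sigma_{j+1}\cup\cdots\cup\sigma_k,\qquad
U_i=\gamma_1\cup\cdots\cup\gamma_i\cup\rho_i .$$
Write $B=J_i*J_i'$, where $J_i$ is the join of the first $i$ factors. Then $\rho_i$ is a chamber of $J_i'$. The subcomplex of $B$ induced on $U_i$ is $J_i*\rho_i$, and it lies in $D_x$.

(1) {\it Each $K^{U_i}$ is polytopal.} The link of $\rho_i$ in $K$ contains the sphere $J_i$ of the same dimension, so it equals $J_i$. Thus $K^{U_i}$ is obtained from $K$ by replacing the star $J_i*\rho_i$ with $J_i*(J_i'+\rho_i)$. Apply Lemma \ref{Blocks} to $J_i'$, marked so that $\sigma=\rho_i$. It shows that the ball $J_i'+\rho_i$ arises from the simplex $\rho_i$ by a stellar subdivision at $\rho_i$, followed by stellar subdivisions at interior simplices. (If $\rho_i$ is a vertex, it is merely renamed.) Hence $K^{U_i}$ is an iterated stellar subdivision of $K$.

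(2) {\it From $U_0$ to $U_{j-1}$.} The set $U_0$ is a chamber, so $K^{U_0}=K\sharp B$. For $1\le i\le j-1$ we have $U_i=U_{i-1}\cup\{u_i\}$ and
$$\Gamma(U_{i-1},u_i)=J_{i-1}*\partial\sigma_i*\rho_i .$$
This is a ball because $\rho_i\ne\emptyset$. So $j-1$ surgeries lead to $K^{U_{j-1}}$.

(3) {\it The last step.} If $X=\{x\}$, then $U_{j-1}$ is the vertex set of $D$ and $K^{U_{j-1}}\cong K+B$. Otherwise, by the choice of $j$, the vertex set of $D$ is $U_{j-1}\cup\{x\}$, and every $D_y$ with $y\in X-x$ is a cone with apex $x$. As $x$ is not a vertex of $D_x$, we get
$$D_{X-x}=x*\Gamma,\qquad \Gamma=\Gamma(U_{j-1},x).$$
By Lemma \ref{Blocks}, $D_{X-x}$ is a PL ball. So $\Gamma$ is a PL ball or a sphere, and in the latter case it equals $\lk_B(x)$. Choose $y\in\Lambda\setminus X$. Since $y\ne x$, some chamber of $D_y$ contains $x$, and this chamber is not in $D$. Hence $\Gamma\ne\lk_B(x)$, and $\Gamma$ is a ball. Finally $K^{U_{j-1}\cup\{x\}}\cong K+B$ is polytopal by hypothesis, so one more surgery produces it.

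We have used at most $j\le n$ surgeries. The link of a vertex of $B$ is an $(n-2)$-dimensional join of boundaries of simplices, so it has at most $2n-2$ vertices.
\end{proof}

\section{Constructions of small covers and quasitoric manifolds}

By Lemma \ref{Key} we have to reach an arbitrary colored sphere by moves with towers. The intermediate polytopes will be parallel sections of one polyhedron.

\begin{definition}
Let $P$ be a simple $n$-polytope, $n\ge0$. A {\it cup} over $P$ is a simple polyhedron
$$E=\{(p,s)\in P\times\R\mid s\ge\varphi(p)\},$$
where $\varphi$ is the maximum of finitely many affine functions. The facets over the facets of $P$ are the {\it walls} of $E$, and the other facets are its {\it floors}.
\end{definition}

Let $W$ be the nerve of $E$. The walls span the subcomplex $K_P$. A simplex of $W$ outside $K_P$ contains a floor, and we call it {\it inner}. The face of $E$ corresponding to an inner simplex is a simple polytope whose nerve is the link of that simplex. The union of the floors projects injectively to $P$. Chambers of $W$ correspond to vertices of $E$, and simplices with $n$ elements correspond to edges. The unbounded edges correspond to the chambers of $K_P$. The {\it trivial cup} $P\times[0,\infty)$ has nerve $u*K_P$, where $u$ is its only floor.

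\begin{lemma}\label{Replace}
Let $E$ be a cup over $P$ with nerve $W$. Let $\gamma$ be an inner simplex with $|\gamma|\ge2$, let $F$ be its face, and let $E_F$ be a cup over $F$ with nerve $W_F$. For small $\delta>0$ there is a cup $E'$ over $P$ whose nerve is obtained from $W$ by replacing $\gamma*K_F$ with $\partial\gamma*W_F$. The vertices of $E$ outside $F$ are unchanged. For $x\in\gamma$ and a chamber $\tau$ of $W_F$, the vertex $(\gamma-x)\cup\tau$ of $E'$ converges, as $\delta\to0$, to the projection to $F$ of the vertex $\tau$ of $E_F$.
\end{lemma}

\begin{proof}
Let $f_v\ge0$ be the inequality defining the facet $v$ of $E$. Put $z=(f_v)_{v\in\gamma}$ and $|z|=\sum_{v\in\gamma}f_v$. Since $F$ lies in a floor, there is an affine projection $y$ onto the affine hull of $F$ which does not depend on $s$. Then $(y,z)$ is an affine coordinate system, $y$ is bounded on $E$, and $|z|$ is strictly increasing in $s$. Let the floors of $E_F$ be the graphs of affine functions $\psi_w$. After adding a constant we may assume that $\max_w\psi_w>0$ on $F$. Put
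$$E'=E\cap\{|z|\ge\delta\psi_w(y)\text{ for all }w\}.$$
This is again the region above a maximum of affine functions on $P$.

For small $\delta$, the vertices of $E'$ on none of the new hyperplanes are exactly the vertices of $E$ outside $F$. At all other vertices $z=O(\delta)$. To find them, use the coordinates $(y,\zeta)$ with $\zeta=z/\delta$. As $\delta\to0$, the inequalities defining $E'$ converge to inequalities defining
$$E^0=\{(y,\zeta)\mid y\in F,\ \zeta\ge0,\ |\zeta|\ge\psi_w(y)\text{ for all }w\}.$$
Those which come from facets disjoint from $F$ are strict on $E^0$. The map $(y,\zeta)\mapsto((y,|\zeta|),\zeta/|\zeta|)$ is a face-preserving homeomorphism from $E^0$ to the product of $E_F$ and a simplex. So $E^0$ is simple with nerve $\partial\gamma*W_F$, and each of its vertices persists for small $\delta$ with the same $n+1$ tight inequalities. Conversely, a limit of vertices of $E'$ on the new hyperplanes is a point of $E^0$ with $n+1$ tight inequalities, hence a vertex of $E^0$. This identifies all vertices of $E'$ and proves the lemma.
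\end{proof}

If $E_F$ is trivial, the replacement is the stellar subdivision at $\gamma$.

The next lemma is needed in this section only for $R=\Z$. A $q$-dimensional complex $Y$ is {\it Cohen--Macaulay} if it is $(q-1)$-connected and the link of every simplex with $i$ vertices is $(q-i)$-dimensional and $(q-i-1)$-connected. Such a link is again Cohen--Macaulay. A simplicial map is {\it nondegenerate} if it is injective on every simplex. The proof below is the usual argument with bad simplices (cf.\ \cite[Section 2]{GR}), carried out among cups.

\begin{lemma}\label{Extend}
Let $Y$ be Cohen--Macaulay of dimension $q$, and let $P$ be a simple $n$-polytope with $n\le q$. Every nondegenerate map $f:K_P\to Y$ extends to a nondegenerate map on the nerve of some cup over $P$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ holds because $Y$ is nonempty. Let $n\ge1$. Since $Y$ is $(n-1)$-connected, $f$ extends continuously over $u*K_P$. Zeeman's relative simplicial approximation theorem \cite{Z} says that a continuous map which is simplicial on a subcomplex is homotopic, relative to that subcomplex, to a map which is simplicial on an iterated barycentric subdivision modulo the subcomplex. Here such a subdivision is a sequence of stellar subdivisions at inner simplices. So by Lemma \ref{Replace}, $f$ extends simplicially to the nerve $W$ of a cup.

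Call a nonempty simplex $\beta\in W$ {\it bad} if each of its vertices has the same image as another of its vertices. A bad simplex is inner and has at least two vertices. Let $\beta$ be a maximal bad simplex and let $F$ be its face. By maximality, $f$ maps $K_F=\lk_W(\beta)$ nondegenerately into $\lk_Y(f(\beta))$. The latter complex is Cohen--Macaulay of dimension
$$q-|f(\beta)|\ \ge\ n+1-|\beta|=\dim F,$$
and $\dim F<n$. By induction this map extends nondegenerately to the nerve $W_F$ of a cup over $F$.

Apply Lemma \ref{Replace}. The map $f$ extends simplicially to $\partial\beta*W_F$. A simplex $\beta'\cup\tau$ with $\beta'\subsetneq\beta$ and $\emptyset\ne\tau\in W_F$ is not bad, because a vertex of $\tau$ shares its image with no other vertex. So $\beta$ has disappeared and no bad simplex has been created. After finitely many steps no bad simplex is left, and $f$ is nondegenerate.
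\end{proof}

\begin{lemma}\label{First}
Let $(P,\lambda)$ be a colored $n$-polytope, $n\ge1$. There is a cup over $P$, and an extension of $\lambda$ to its floors, such that each chamber $\tau$ of the nerve contains a set $\gamma$ satisfying
\begin{equation}\label{circuit}
|\gamma|\ge2,\qquad\sum_{v\in\gamma}\pm\lambda(v)=0,\qquad\lambda(\tau-x)\text{ is a basis for all }x\in\gamma .
\end{equation}
If $R=\Z_2$, we may take the trivial cup and give its floor a color of $P$.
\end{lemma}

\begin{proof}
Suppose that $R=\Z_2$ or $n=1$. Take the trivial cup and give $u$ any color of $P$. Expand $\lambda(u)$ in the basis given by a chamber of $K_P$. The coefficients are $0$ or $\pm1$, and we let $\gamma$ consist of $u$ and the vertices with nonzero coefficient.

Suppose that $R=\Z$ and $n\ge2$. Let $\mathcal{BA}_n$ be the complex whose chambers are the sets $\{\pm v_0,\pm v_1,\dots,\pm v_n\}$, where $v_1,\dots,v_n$ is a basis of $\Z^n$ and $v_0=v_1+v_2$. Church and Putman proved that $\mathcal{BA}_n$ is Cohen--Macaulay of dimension $n$ (\cite[Theorem C]{CP}). Apply Lemma \ref{Extend} to $\lambda:K_P\to\mathcal{BA}_n$. Each chamber of the resulting nerve maps bijectively to a chamber of $\mathcal{BA}_n$, and we let $\gamma$ be the preimage of $\{\pm v_0,\pm v_1,\pm v_2\}$.
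\end{proof}

\begin{definition}
A cup $E$ over a colored polytope is {\it resolved} if the walls carry the colors of the polytope, each floor is either colored or declared {\it blank}, and the following conditions hold.

(R1) Each vertex of $E$ lies on exactly one blank floor.

(R2) The link $B_w$ of each blank floor $w$ is a marked join \eqref{join}, and its colors satisfy $(\star)$.

(R3) For each blank floor $w$ and each vertex $x$ of the chamber $\sigma$ of $B_w$, there is a blank floor $w'\ne w$ such that the block $D_x$ of $B_w$ is contained in $B_{w'}$.
\end{definition}

The chambers of $B_w$ correspond to the edges of $E$ with exactly one endpoint on $w$. By (R1) such an edge is either unbounded or ends on another blank floor. Condition (R3) says that the edges of one block $D_x$ with $x\in\sigma$ all end on the same blank floor.

\begin{proposition}\label{Res}
For every colored $n$-polytope $(P,\lambda)$ there is a finite set $Z\subset P$ with the following property. For every $\varepsilon>0$ there is a resolved cup over $P$ whose blank floors $w_z$ are indexed by $Z$, such that $w_z$ projects into the $\varepsilon$-neighborhood of $z$ and $B_{w_z}$ is a tower. If $R=\Z_2$, then $|Z|$ is the number of vertices of $P$, and only colors of $P$ are used.
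\end{proposition}

\begin{proof}
We use induction on $n$. If $P$ is a point, take $Z=P$ and the trivial cup with a blank floor.

Let $n\ge1$, and let $E$ be the cup of Lemma \ref{First}. Call the sets $\gamma$ in \eqref{circuit} {\it circuits}. A circuit is inner, because its colors are dependent. The colors of a chamber satisfy only one linear relation up to a scalar, so each chamber contains exactly one circuit. Hence the faces $F_\gamma$ of the circuits are pairwise disjoint, and together they contain all vertices of $E$.

Let $V_\gamma$ be the span of $\lambda(\gamma)$. By \eqref{circuit} it is a direct summand with basis $\lambda(\gamma-x)$ for any $x\in\gamma$, and $\lambda$ induces a coloring of $F_\gamma$ with values in $R^n/V_\gamma$. Since $\dim F_\gamma=n+1-|\gamma|<n$, the induction hypothesis gives sets $Z_\gamma\subset F_\gamma$ and resolved cups $E_\gamma$ over $F_\gamma$. Let $Z$ be the projection of $\bigcup_\gamma Z_\gamma$ to $P$. This projection is injective.

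Apply Lemma \ref{Replace} to each pair $(\gamma,E_\gamma)$ in turn. This is possible because a replacement does not change the faces of the other circuits. Keep the colors of the facets of $E$. Lift the colors of the floors of $E_\gamma$ to $R^n$, and keep its blank floors blank. We check that the new cup is resolved.

Its chambers are the sets $(\gamma-x)\cup\tau$, where $x\in\gamma$ and $\tau$ is a chamber of the nerve of $E_\gamma$. This gives (R1). Let $w$ be a blank floor of $E_\gamma$, with link $B'_w$ in the nerve of $E_\gamma$. Its new link is
$$B_w=\partial\gamma*B'_w .$$
The colors of $\gamma-x$ form a basis of $V_\gamma$, and those of a chamber of $B'_w$ give a basis of $R^n/V_\gamma$. So $(\star)$ holds. Mark $B_w$ by putting $\gamma$ first, choosing a floor in $\gamma$ as $u_1$, and keeping the marking of $B'_w$. By \eqref{circuit} and the induction hypothesis, $B_w$ is a tower. In particular (R2) holds.

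Let $\sigma'$ and $D'_x$ denote the distinguished chamber and the blocks of $B'_w$. Then $\sigma=(\gamma-u_1)\cup\sigma'$. For $x\in\sigma'$ we have $D_x=\partial\gamma*D'_x$, so (R3) follows from (R3) for $E_\gamma$. For $x\in\gamma-u_1$ the block $D_x$ is the single chamber $(\gamma-x)\cup\sigma'$. It contains the floor $u_1$, so its edge is bounded and ends on another blank floor. This proves (R3).

The assertion about $\varepsilon$ follows from the last sentence of Lemma \ref{Replace}: first choose the blank floors of each $E_\gamma$ close enough to $Z_\gamma$, and then choose the numbers $\delta$ small enough.

If $R=\Z_2$, then $E$ is trivial and its vertices are those of $P$. They are partitioned among the faces $F_\gamma$, so the formula for $|Z|$ follows by induction. Also by induction, each color on $E_\gamma$ is the image of a color of $P$, and we take that color as its lift.
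\end{proof}

\begin{proposition}\label{Sweep}
Let $E$ be a resolved cup over a colored $n$-polytope $P$, where $n\ge2$. Suppose that the projections of the blank floors have pairwise disjoint images under an affine function $\ell$ on $P$. Number these floors $w_1,\dots,w_N$ in increasing order of $\ell$, and put $B_j=B_{w_j}$ and $K_j=B_1+\cdots+B_j$. Then each $K_j$ is a colored sphere, $K_N=K_P$, and $K_j$ is obtained from $K_{j-1}$ by a move with $B_j$ for $2\le j\le N$.
\end{proposition}

\begin{proof}
Put $h(p,s)=\ell(p)+\eta s$, where $\eta>0$ is so small that the intervals $h(w_j)$ are still disjoint and in the same order. Choose a number $a_j$ above $h(w_j)$ and, if $j<N$, below $h(w_{j+1})$. The section $E\cap\{h=a_j\}$ is bounded, and by (R1) it contains no vertex of $E$. So it is a simple $n$-polytope. Its nerve consists of the simplices whose faces meet the level $a_j$.

The vertices of this section correspond to the edges of $E$ with exactly one endpoint on $w_1\cup\cdots\cup w_j$; here we use that $h\to\infty$ along the unbounded edges. Hence the nerve is $K_j$, and it satisfies $(\star)$ by (R2). The level $a_N$ meets exactly the unbounded edges, so $K_N=K_P$.

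Let $j\ge2$. Call a chamber of $B_j$ {\it descending} if its edge ends on a floor $w_i$ with $i<j$. By (R3), and since $D_{u_1}$ is a single chamber, the descending chambers generate $D_X$ for some $X\subset\Lambda$. Their edges cross the level $a_{j-1}$, so $D_X\subset K_{j-1}\cap B_j$.

Conversely let $\tau\in K_{j-1}\cap B_j$. Its face $F$ meets both $w_j$ and the level $a_{j-1}$. Choose a vertex of $F\cap w_j$ at which $h$ is smallest. It does not minimize $h$ on $F$, so $h$ decreases along some edge of $F$ starting there. This edge leaves $w_j$, and it gives a descending chamber containing $\tau$. Thus $K_{j-1}\cap B_j=D_X$. The case $\tau=\emptyset$, $F=E$ shows that $X\ne\emptyset$.

Finally, $h$ is unbounded above on $E$. So it increases along some edge starting at a highest vertex of $w_j$. That edge gives a chamber of $B_j$ which is not descending, and hence $X\ne\Lambda$.
\end{proof}

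It remains to reduce the towers to finitely many. For $R=\Z$ there are infinitely many towers for each $n\ge2$.

\begin{lemma}\label{Basic}
For $n\ge2$, every tower can be constructed from basic towers by connected sums and surgeries of size at most $2n-2$.
\end{lemma}

\begin{proof}
Order the towers, with their choices of signs, lexicographically by $(n-k,\|t_1\|,\dots,\|t_k\|)$. Let $B$ be a tower which is not basic. By induction and Lemma \ref{Key}, it is enough to find smaller towers $B^-$ and $B^*$ such that $B$ is obtained from $B^-$ by a move with $B^*$. The marking of $B^*$ used for the move need not be the one which exhibits it as a tower.

(1) {\it The case where some $|\gamma_i|\ge4$.} Choose distinct $v,w\in\gamma_i$ and put $\gamma'=\gamma_i\setminus\{v,w\}$. Take a new vertex $z$ of color $\lambda(v)+\lambda(w)$. Define $B^-$ and $B^*$ by replacing the factor $\partial\gamma_i$ with
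$$\partial(\gamma'\cup\{z\})*\partial\{v,w\}\qquad\text{and}\qquad\partial\{v,w,z\}*\partial\gamma',$$
respectively. In $B^-$ the sums of the colors over the two new factors are $t_i$ and $\lambda(z)$. In $B^*$, after reversing the sign of $\lambda(z)$, they are $0$ and $t_i-\lambda(z)$. Condition $(\star)$ is immediate, so both are towers with $k+1$ factors. We have $B^-+B^*=B$, and $B^-\cap B^*$ is the star of $z$ in $B^*$. If we put the factor $\partial\{v,w,z\}$ last and mark $z$, this star is $D_{\{v,w\}}$.

(2) {\it The case where some $\|t_i\|\ge2$.} Choose $e=\pm\lambda(y)$ with $y\in\sigma_1\cup\cdots\cup\sigma_{i-1}$ such that $\|t_i-e\|=\|t_i\|-1$. Let $B^-$ be $B$ with $u_i$ replaced by a new vertex $u'$ of color $\lambda(u_i)-e$. This changes $t_i$ to $t_i-e$ and leaves the other $t_j$ and the basis $\lambda(\sigma)$ unchanged. So $B^-$ is a smaller tower.

Let $B^*$ be $B$ with the factor $\partial\gamma_i$ replaced by $\partial\{u_i,u'\}*\partial\sigma_i$, where $\partial\sigma_i$ is omitted if $|\sigma_i|=1$. Each chamber of $B^*$ belongs to $B$ or $B^-$, so $(\star)$ holds. After reversing the sign of $\lambda(u')$, the sums over the new factors are $e$ and $t_i-\lambda(u_i)$. So $B^*$ is a tower. If $|\sigma_i|\ge2$, it has $k+1$ factors. Otherwise it has $k$ factors, the same $t_1,\dots,t_{i-1}$ as $B$, and $e$ in place of $t_i$. In both cases it is smaller than $B$.

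Again $B^-+B^*=B$, and $B^-\cap B^*$ is the star of $u'$ in $B^*$. If we put the factor $\partial\{u_i,u'\}$ last and mark $u'$, this star is the block $D_{u_i}$.
\end{proof}

We can now assemble the construction.

\begin{theorem}\label{Comb}
Let $(P,\lambda)$ be a colored $n$-polytope, $n\ge2$.\\
(1) The colored sphere $K_P$ can be constructed from basic towers by connected sums and surgeries of size at most $2n-2$.\\
(2) If $R=\Z_2$ and $P$ has $N$ vertices, then $K_P$ is obtained from a tower by $N-1$ moves with towers, and only colors of $P$ occur.
\end{theorem}

\begin{proof}
Take $Z$ as in Proposition \ref{Res}, and choose an affine function $\ell$ which is injective on $Z$. For small $\varepsilon$ the resolved cup of Proposition \ref{Res} satisfies the hypothesis of Proposition \ref{Sweep}. So $K_P$ is obtained from a tower by $|Z|-1$ moves with towers. This proves (2), and (1) follows from Lemmas \ref{Key} and \ref{Basic}.
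\end{proof}

In terms of manifolds, part (1) is Theorem \ref{Main}, and part (2) together with Lemma \ref{Key} is Theorem \ref{Count}. Corollary \ref{Cor} (1) follows from Theorem \ref{Count} and Example \ref{ExT}. A small cover is orientable if and only if some linear form takes the value $1$ on all its colors (\cite[Theorem 1.7]{NN}). This property passes to subsets of the colors, which gives Corollary \ref{Cor} (2).

\section{Constructions by surgeries of smaller size}

In this section we prove Theorem \ref{Sharp}. Recall that a complex is {\it flag} if every set of pairwise adjacent vertices is a simplex. Let $C_m$ be the cycle of length $m$. A join of copies of $S^0$ and of cycles of length at least $4$ is flag and polytopal. If the cycles are even, it has a {\it standard coloring}, in which each $S^0$ carries one basis vector and each cycle carries two alternating basis vectors.

For $n\ge3$ a flag sphere is not a connected sum. Indeed, a connected sum contains the boundary of the deleted chamber but not the chamber itself. So in each case it suffices to find infinitely many flag colored spheres which are not results of the permitted surgeries. Every generating list must contain all of them.

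\begin{proof}[Proof of Theorem \ref{Sharp} (1)]
Let $n\ge4$, and let $K'$ be the join of $C_m$ and $n-2$ copies of $S^0$ with the standard coloring, where $m\ge4$ is even. Suppose that $K'$ is the result of an ordinary surgery. By \eqref{bridge} the bridge is a set of $n-1\ge3$ pairwise adjacent vertices of $K'$ which is not a simplex of $K'$. This contradicts flagness.

If $K'$ were the result of an inverse surgery, it would admit an ordinary surgery. But two vertices of the same color lie in the same factor. The intersection of their links then contains another factor $S^0$, so it is not a simplex. This proves the assertion for $n\ge4$, for both rings $R$.

Now let $n=3$ and $R=\Z$. Color the three factors of $K'=S^0*S^0*S^0$ by
$$(e_1,\ e_1+me_2),\qquad(e_2,\ e_2),\qquad(e_3,\ e_3),\qquad m\ge2 .$$
These colored spheres are pairwise inequivalent. As above, they admit no ordinary surgery. If $K'$ were the result of one, the bridge would be a pair of nonadjacent vertices of $K'$ whose colors are part of a basis of $\Z^3$. There is no such pair.
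\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp} (2)]
Connected sums and surgeries take linear models to linear models. Let $K'$ be the join of three copies of $C_m$ and $n-6$ copies of $S^0$ with the standard coloring, where $m\ge2n$ is even. Suppose that $K'$ is obtained from a linear model by a surgery on $c$ and $c'$ whose bridge $\Gamma$ has at most $2n-3$ vertices.

Every chamber of $\Gamma$ carries each of the $n-1$ colors other than $\lambda(c)$. One of these colors occurs on only one vertex $z$ of $\Gamma$. We claim that every interior simplex $\tau$ of $\Gamma$ contains $z$. Otherwise, take a chamber of $\Gamma$ containing $\tau$ and remove $z$ from it. The remaining simplex is interior, so it lies in a second chamber, and this gives a second vertex of the color of $z$.

Let $\rho$ be a minimal interior simplex of $\Gamma$. By \eqref{bridge}, $\rho\notin K'$ and $\partial\rho\subset K'$. Since $K'$ is flag, either $\rho=\{z\}$, or $\rho$ consists of two nonadjacent vertices of $K'$. In both cases the colors of $\rho$ belong to a single factor of $K'$. So one of the three cycles, say $C$, carries neither $\lambda(c)$ nor a color of $\rho$.

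The link $\Sigma=\lk_\Gamma(\rho)$ is a sphere, and each of its chambers carries both colors of $C$. Its simplices do not contain $z$, so $\Sigma\subset\partial\Gamma\subset K'$. Remove the two vertices with the colors of $C$ from a chamber of $\Sigma$. The link in $\Sigma$ of the remaining simplex is a cycle in $K'$ which uses only these two colors, so it equals $C$. Hence $\Gamma$ has at least $m\ge2n$ vertices, a contradiction.
\end{proof}

\begin{remark}
For arbitrary colorings and $n\ge4$, Theorems \ref{Main} and \ref{Sharp} show that the least size for which a finite generating list exists lies between $n$ and $2n-2$. We have not determined it, nor the corresponding number for linear models with $n=4,5$. We also do not claim that the list of basic towers is minimal.
\end{remark}

\section{Partial quotients of moment-angle manifolds}

Every manifold in Problem \ref{Prob} has the form $M(P,\mu)=P\times G^r/\!\sim$. Here $r\ge n$, and $\mu$ colors the facets of $P$ by elements of $R^r$ so that the colors at each vertex are part of a basis (see \cite[Section 2]{LWY}). Theorem \ref{Main} is the case $r=n$. We now take $r>n$, read $(\star)$ in this weaker sense, and do not require the colors to span $R^r$.

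The definitions of $\sharp$ and $\natural$ are unchanged, the connected sum being taken along the orbit over a vertex. The proofs of Lemma \ref{Key} and Proposition \ref{Sweep} do not use $r=n$. The simplex whose $n+1$ colors are part of a basis gives the manifold $S^{d(n+1)-1}\times G^{r-n-1}$.

\begin{theorem}
Let $r>n\ge2$. Every manifold $M(P,\mu)$ over a simple $n$-polytope with colors in $R^r$ can be constructed from $S^{d(n+1)-1}\times G^{r-n-1}$ by connected sums and surgeries of size at most $n$.
\end{theorem}

\begin{proof}
Let $Y$ be the complex whose simplices are the subsets of bases of $R^r$, with vectors taken up to sign. It is Cohen--Macaulay of dimension $r-1\ge n$. For $R=\Z_2$ this holds because $Y$ is a matroid complex and hence shellable. For $R=\Z$ it is a theorem of Maazen \cite{Ma} (see \cite[Section 4]{CP}).

By Lemma \ref{Extend} there is a cup $E$ over $P$, with colored floors, such that the $n+1$ colors at every vertex are part of a basis. Cut off every vertex of $E$ by Lemma \ref{Replace}, and declare the new floors blank. The link of a blank floor is $\partial\gamma$ for a chamber $\gamma$ of the nerve of $E$. Mark a floor of $\gamma$ as $u_1$. Then each block $D_x$ with $x\ne u_1$ is a single inner simplex, so the new cup is resolved.

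The blank floors can be taken arbitrarily close to the vertices of $E$, which have distinct projections to $P$. Hence Proposition \ref{Sweep} applies. Each $\partial\gamma$ is equivalent to the colored simplex above, and the links of its vertices have $n$ vertices. The theorem now follows from Lemma \ref{Key}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CMS} S. Choi, M. Masuda and D. Y. Suh, {\it Quasitoric manifolds over a product of simplices}, Osaka J. Math. {\bf 47} (2010), 109--129.

\bibitem{CP} T. Church and A. Putman, {\it The codimension-one cohomology of $\mathrm{SL}_n\Z$}, Geom. Topol. {\bf 21} (2017), 999--1032.

\bibitem{CF} P. E. Conner and E. E. Floyd, {\it Differentiable periodic maps}, Springer, 1964.

\bibitem{DJ} M. W. Davis and T. Januszkiewicz, {\it Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. {\bf 62} (1991), 417--451.

\bibitem{GR} S. Galatius and O. Randal-Williams, {\it Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. {\bf 31} (2018), 215--264.

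\bibitem{I} I. V. Izmestiev, {\it Three-dimensional manifolds defined by coloring a simple polytope}, Math. Notes {\bf 69} (2001), 340--346.

\bibitem{IKN} I. Izmestiev, S. Klee and I. Novik, {\it Simplicial moves on balanced complexes}, Adv. Math. {\bf 320} (2017), 82--114.

\bibitem{JV} M. Juhnke-Kubitzke and L. Venturello, {\it Balanced shellings and moves on balanced manifolds}, arXiv:1804.06270.

\bibitem{K} S. Kuroki, {\it Operations on $3$-dimensional small covers}, Chin. Ann. Math. Ser. B {\bf 31} (2010), 393--410.

\bibitem{LT} Z. L\"u and Q. Tan, {\it Small covers and the equivariant bordism classification of $2$-torus manifolds}, arXiv:1008.2166.

\bibitem{LWY} Z. L\"u, W. Wang and L. Yu, {\it Lickorish type construction of manifolds over simple polytopes}, arXiv:1902.06895.

\bibitem{LY} Z. L\"u and L. Yu, {\it Topological types of $3$-dimensional small covers}, Forum Math. {\bf 23} (2011), 245--284.

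\bibitem{Ma} H. Maazen, {\it Homology stability for the general linear group}, Thesis, Utrecht, 1979.

\bibitem{Mc} P. McMullen, {\it On simple polytopes}, Invent. Math. {\bf 113} (1993), 419--444.

\bibitem{NN} H. Nakayama and Y. Nishimura, {\it The orientability of small covers and coloring simple polytopes}, Osaka J. Math. {\bf 42} (2005), 243--256.

\bibitem{N} Y. Nishimura, {\it Combinatorial constructions of three-dimensional small covers}, Pacific J. Math. {\bf 256} (2012), 177--199; numbering as in arXiv:1104.1744.

\bibitem{OR} P. Orlik and F. Raymond, {\it Actions of the torus on $4$-manifolds. I}, Trans. Amer. Math. Soc. {\bf 152} (1970), 531--559.

\bibitem{S} S. Sarkar, {\it $\mathbb{T}^2$-cobordism of quasitoric $4$-manifolds}, arXiv:1009.0342.

\bibitem{Z} E. C. Zeeman, {\it Relative simplicial approximation}, Proc. Cambridge Philos. Soc. {\bf 60} (1964), 39--43.

\end{thebibliography}

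\end{document}
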